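\documentclass[12pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\title{A short construction of doubly-periodic instantons}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newcommand{\C}{\mathbb{C}}
\newcommand{\dual}{\hat{T}}
\newcommand{\bxi}{\bar{\xi}}
\newcommand{\oo}{\mathcal{O}}
\newcommand{\diag}{\operatorname{diag}}

\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}

\begin{document}
\maketitle

\begin{abstract}
We give an elementary proof of Jardim's theorem that the Nahm transform of a
singular solution of Hitchin's equations on a 2-torus is an instanton on
$T\times\C$ with quadratic curvature decay. The existence of the transform and
the decay both come from one radial integration by parts. The rank is found by
counting the zeros of an elliptic function.
\end{abstract}

\section{Introduction}

Much of what is known about anti-self-dual connections on flat four-manifolds
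goes back to the ADHM construction \cite{ADHM} and to Nahm's version of it for
monopoles \cite{N}. The resulting \emph{Nahm transform} exchanges solutions
invariant under a group of translations of $\mathbb{R}^4$ with solutions
invariant under the dual group; see \cite{Js} for a survey. For
\emph{doubly-periodic instantons}, which live on the product $T\times\C$ of a
2-torus and a plane, the dual objects are solutions of Hitchin's equations
\cite{H} on a punctured torus. The analytic difficulty lies at the punctures,
and it has been approached in several ways:

\begin{itemize}
\item Jardim \cite{J} constructed the transform for Higgs fields with simple
poles. His main result \cite[Theorem 3]{J} says that the transformed connection
$A$ is anti-self-dual and that $|F_A|=O(|w|^{-2})$, where $w$ is the coordinate
on $\C$. The bundle is obtained by passing to a complete metric and using
Biquard's Fredholm theory \cite{B}, hypercohomology and a relative index
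theorem. The asymptotics of $A$ were then determined in \cite{BJ}.

\item Mochizuki \cite{M} extended the correspondence to all instantons of finite
energy. His work relies on the theory of wild harmonic bundles and on a detailed
asymptotic analysis at infinity.

\item For related transforms, Cherkis \& Kapustin \cite{CK} (on a cylinder) and
Szab\'o \cite{Sz} (on the sphere) described the zero modes of the Dirac operator
by points of the spectral curve. Szab\'o also developed a Fredholm theory for the
Euclidean metric and estimated the Green's operator.
\end{itemize}

Our aim is to prove Jardim's theorem directly, including the existence and the
rank of the transformed bundle. We need no change of metric, no index theorem
and no asymptotic expansions. The analytic tools are Rellich's lemma, local
regularity and solvability for Cauchy--Riemann operators, and the fact that a
point in the plane has zero capacity.

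The main observation is that a simple pole can be treated as a Coulomb potential.
It is therefore controlled by the planar form
\[
\int |s|^2/r\ \le\ 2\,\|\nabla s\|\,\|s\|
\]
of the uncertainty principle used for the hydrogen atom (see
\cite[Chapter 2]{LS}). This inequality keeps sections from concentrating at the
punctures, so the Green's operator exists. It also bounds that operator by
$O(|w|^{-2})$. The reduction of curvature decay to such a bound is due to
\cite{J}. There the pole is estimated by a Sobolev norm of $s$, which is not
bounded on the unit sphere of $L^2$; the inequality above repairs that step.
Our curvature formula is the usual one \cite{BvB,DK}, and the idea of computing
the rank at the spectral points is taken from \cite{CK,Sz}.

The paper is arranged as follows. Section \ref{higgs} describes the Higgs pairs.
Section \ref{constr} contains the construction and the proof of the theorem.
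Section \ref{holo}, which is not needed for the theorem, shows that the structure
group is special unitary. We end with some comments on the hypotheses.

\section{Higgs pairs with simple poles}\label{higgs}

Let $\dual=\C/\Lambda$ be a torus with coordinate $\xi$ and the Euclidean metric.
Let $S\subset\dual$ be a non-empty finite set, put $X=\dual\setminus S$, and let
$r$ be the distance to $S$. A \emph{Higgs pair} on a hermitian bundle $V\to X$ of
rank $k$ consists of a unitary connection $B$ and a field $\Phi=\phi\,d\xi$, with
$\phi\in\Gamma(\operatorname{End}V)$, such that
\[
F_B+[\Phi,\Phi^*]=0,\qquad \bar\partial_B\Phi=0 .
\]
We call the pair \emph{singular} if it satisfies the three conditions below. The
first two refer to a holomorphic frame $e_1,\dots,e_k$ of $V$ on a punctured disc
around each $p\in S$, with $\xi$ centred at $p$.
\begin{itemize}
\item[(a)] The matrix of $\xi\phi$ extends holomorphically to $\xi=0$, with value
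$\diag(0,R_p)$ for some invertible $m_p\times m_p$ matrix $R_p$.
\item[(b)] The metric is uniformly equivalent to
$\diag(1,\dots,1,r^{2\beta_1},\dots,r^{2\beta_{m_p}})$ for some real numbers
$\beta_j$.
\item[(c)] There is a constant $M$ such that $|\phi|\le M/r$ on $X$.
\end{itemize}
Put $n=\sum_p m_p$. The pairs of \cite{J} are of this kind, with
$S=\{\pm\xi_0\}$ and $n=2$. Their residues are semi-simple, which gives (a), and
(b) is the compatibility of the metric with the parabolic structure. The bound
(c) is part of the local model used in \cite{J}. It is in any case automatic: by
\cite[Theorem 1]{S}, a solution on a punctured disc has $|\phi|=O(1/r)$ as soon
as the eigenvalues of $\phi$ are $O(1/r)$.

For $(z,w)\in\C^2$ we twist the pair by setting
\[
\nabla^z=\nabla_B+\bar z\,d\xi-z\,d\bxi,\qquad
\delta=\nabla^z_{\bxi},\qquad f=\phi-w .
\]
The connection $\nabla^z$ is unitary, so the formal adjoint of $\delta$ is
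$\delta^*=-\nabla^z_\xi$. For every $(z,w)$, Hitchin's equations read
\begin{equation}\label{hit}
[\delta,f]=0,\qquad [\delta,\delta^*]+[f,f^*]=0 .
\end{equation}

The pair is \emph{admissible} if, for every $(z,w)$, the only section with
$\nabla^zs=0$ and $fs=f^*s=0$ is $s=0$. This is the form in which \cite{J} uses
admissibility, namely for all the twisted pairs at once. It cannot be dropped:
a non-zero solution spans a flat line summand with constant Higgs field, and such
a summand makes the dimension of the kernel defined below jump at $(z,w)$.

Conditions (a) and (b) will enter only through the following lemma, a crude
version of the local decomposition in \cite{S}.

\begin{lem}\label{split}
Near each $p\in S$ there is a holomorphic $\phi$-invariant splitting
$V=V'\oplus V''$, with bounded projections, such that:
\begin{itemize}
\item[(i)] $V'$ has a holomorphic frame in which the metric is uniformly
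equivalent to the standard one and $\phi$ extends holomorphically to $p$;
\item[(ii)] $|s|\le Cr\,|\phi s|$ for $s\in V''$;
\item[(iii)] for large $|w|$, the function $\det f$ has a pole of order exactly
$m_p$ at $p$.
\end{itemize}
\end{lem}

\begin{proof}
Put $N=\xi\phi$, so that $|N|\le M$. Let $\gamma$ be a circle separating $0$ from
the eigenvalues of $R_p$. For small $\xi$,
\[
\Pi=\frac1{2\pi i}\oint_\gamma(\lambda-N)^{-1}\,d\lambda
\]
is a holomorphic projection commuting with $\phi$, and its matrix at $\xi=0$ is
$\diag(1,0)$. Let $V'$ be its image and $V''$ its kernel. Comparing singular
values shows that $|K^{-1}|\le|K|^{j-1}/|\det K|$ for any automorphism $K$ of a
$j$-dimensional hermitian space. For $K=\lambda-N$ this shows that $\Pi$ is
bounded. For $K=N|_{V''}$, whose determinant tends to $\det R_p\ne0$, it gives
(ii).

For (i), take the frame $\Pi e_i$ with $i\le k-m_p$. These sections are bounded.
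The first $k-m_p$ components of $\sum c_i\Pi e_i$ are $c_i+O(r|c|)$, so (b) also
bounds the metric from below. In this frame $N|_{V'}$ vanishes at $\xi=0$, hence
$\phi|_{V'}$ is holomorphic there. Finally, (iii) follows from
\[
\det f=\xi^{-m_p}\,\det(N-\xi w)|_{V''}\cdot\det(\phi-w)|_{V'} . \qedhere
\]
\end{proof}

\section{Construction of the instantons}\label{constr}

Fix an admissible singular Higgs pair. All norms and inner products are those of
$L^2$ for the Euclidean metric. A \emph{test section} is a smooth section with
compact support in $X$. When the spinor bundles are trivialised by constant
forms, the twisted Dirac operator and its formal adjoint are
\[
D=\begin{pmatrix}\delta&f^*\\ f&-\delta^*\end{pmatrix},\qquad
D^*=\begin{pmatrix}\delta^*&f^*\\ f&-\delta\end{pmatrix}.
\]
By \eqref{hit}, $D^*D$ is diagonal, and both of its entries are equal to
$\delta^*\delta+f^*f=\delta\delta^*+ff^*$. For test sections we therefore have
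the Weitzenb\"ock formula
\begin{equation}\label{weitz}
\|D(s,t)\|^2=q(s)+q(t),
\end{equation}
where $q(s)=\|\delta s\|^2+\|fs\|^2=\|\delta^*s\|^2+\|f^*s\|^2$. Adding the two
expressions for $q$ gives
\begin{equation}\label{q}
4q(s)=\|\nabla^zs\|^2+2\|fs\|^2+2\|f^*s\|^2 .
\end{equation}

\begin{prop}\label{lower}
There is a constant $c$ such that, for all $(z,w)$ and all test sections $s$,
\begin{equation}\label{key}
(|w|-c)\,\|s\|\le(4M+1)\,q(s)^{1/2}.
\end{equation}
Moreover, for each $(z,w)$ there is $\varepsilon>0$ with
$q(s)\ge\varepsilon\|s\|^2$ for all test sections $s$.
\end{prop}

\begin{proof}
Let $Y=\chi(r)\,\partial_r$, where $0\le\chi\le1$ is a cut-off equal to $1$ near
$S$ and supported in small discs. Then $|Y|\le1$ and
$\operatorname{div}Y=\chi/r+\chi'$, so $1/r\le\operatorname{div}Y+c_0$ on $X$ for
some constant $c_0$. Integrating by parts and using \eqref{q}, we get
\begin{equation}\label{coulomb}
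\int_X\frac{|s|^2}{r}\le-2\operatorname{Re}\langle\nabla^z_Ys,s\rangle+c_0\|s\|^2
\le4\,q(s)^{1/2}\|s\|+c_0\|s\|^2 .
\end{equation}
Since $w=\phi-f$, it follows that
\[
|w|\,\|s\|^2\le M\int_X\frac{|s|^2}{r}+\|fs\|\,\|s\|
\le(4M+1)\,q(s)^{1/2}\|s\|+Mc_0\|s\|^2 .
\]
This is \eqref{key}, with $c=Mc_0$.

If the second claim fails, there are test sections with $\|s_j\|=1$ and
$q(s_j)\to0$. By \eqref{q} and Rellich's lemma, a subsequence converges in
$L^2_{\rm loc}(X)$ to a section $s$ with $\nabla^zs=0$ and $fs=f^*s=0$. By
\eqref{coulomb}, $\int_{r<\rho}|s_j|^2=O(\rho)$ uniformly in $j$. Hence
$\|s\|=1$, which contradicts admissibility.
\end{proof}

\paragraph{The transformed bundle.}
Let $W\subset L^2(V)$ be the closure of the test sections in the graph norm
$(\|s\|^2+q(s))^{1/2}$, and let $H=L^2(V)\oplus L^2(V)$. Changing $(z,w)$ changes
$\delta$ and $f$ by constants, so $W$ does not depend on $(z,w)$; we give it the
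norm for $(z,w)=(0,0)$. Formula \eqref{weitz} and Proposition \ref{lower} extend
to $W$ by continuity. Thus $D:W\oplus W\to H$ is a family of bounded operators,
affine in $(z,w)$, each of which is injective with closed range. Write
$D^\dagger:H\to W\oplus W$ for the Hilbert space adjoint. Then the operators
\[
L=(D^\dagger D)^{-1}D^\dagger,\qquad P=1-DL
\]
depend smoothly on $(z,w)$. We have $LD=1$, and $P$ is the orthogonal projection
of $H$ onto
\[
E_{(z,w)}=(\operatorname{im}D)^\perp=\{\psi\in H\ :\ D^*\psi=0\text{ on }X\}.
\]
This is the $L^2$-kernel of $D^*$; its elements are smooth by ellipticity. These
spaces form a smooth sub-bundle $E$ of the trivial bundle $\C^2\times H$, with
the unitary connection $\nabla_A=P\circ d$.

Let $\Lambda^*$ be the lattice of those $\lambda\in\C$ for which the unitary
function $u_\lambda=e^{\lambda\bxi-\bar\lambda\xi}$ is $\Lambda$-periodic, and
put $T=\C/\Lambda^*$. We have $D_{(z+\lambda,w)}=u_\lambda D_{(z,w)}u_\lambda^{-1}$,
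and $u_\lambda$ does not depend on $(z,w)$. So $(E,A)$ descends to $T\times\C$.
It is the Nahm transform of $(B,\Phi)$, as defined in \cite{J}.

\begin{prop}\label{rank}
The bundle $E$ has rank $n$.
\end{prop}

\begin{proof}
The rank is constant, so we may take $|w|$ so large that Lemma \ref{split}(iii)
holds and $f|_{V'}$ has a bounded inverse near each puncture. Then $\det f$ is an
elliptic function with $n$ poles, so it has $n$ zeros in $X$, both counted with
multiplicity. Let $Z$ be the set of zeros, and let $\oo_x$ be the space of germs
at $x$ of sections killed by $\delta$. By the Smith normal form of $f$, the space
\[
Q=\bigoplus_{x\in Z}\oo_x/f\oo_x
\]
has dimension $n$.

Call a smooth pair $(a,b)$ of sections of $V$ \emph{closed} if $fa=\delta b$.
All elements of $E_{(z,w)}$ are closed. Given a closed pair, solve $\delta u=a$
near each $x\in Z$. Then $b-fu\in\oo_x$, and its class modulo $f\oo_x$ does not
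depend on $u$. This defines a linear map $\rho$ from closed pairs to $Q$, which
vanishes on the pairs $(\delta s,fs)$ with $s$ smooth. We show that
$\rho:E_{(z,w)}\to Q$ is bijective.

\emph{Surjectivity.} Let $v\in\oo_x$, and let $\chi$ be a cut-off with small
support, equal to $1$ near $x$. The pair
\[
\eta_v=\bigl((\partial_{\bxi}\chi)\,f^{-1}v,\ \chi v\bigr)
\]
is closed and compactly supported, and $\rho(\eta_v)=[v]$. Write
$\eta_v-P\eta_v=D(s,t)$ with $s,t\in W$. Both $\eta_v$, being closed, and
$P\eta_v$ are orthogonal to $D(0,t)$. So \eqref{weitz} gives $q(t)=0$, that is,
$t=0$. Thus $\eta_v-P\eta_v=(\delta s,fs)$. The section $s$ is smooth because
$\delta s$ is, and hence $\rho(P\eta_v)=[v]$.

\emph{Injectivity.} Let $\psi=(a,b)\in E_{(z,w)}$ with $\rho(\psi)=0$. Near each
$x\in Z$ we have $b=f(u+v)$ with $v\in\oo_x$, so $s=f^{-1}b$ is smooth on all of
$X$. From $f\delta s=\delta b=fa$ we get $\psi=(\delta s,fs)=D(s,0)$. It is now
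enough to show that $s\in W$, for then $\psi$ lies both in $\operatorname{im}D$
and in its orthogonal complement.

This is a local question at each puncture. There, write $s=s'+s''$ as in Lemma
\ref{split}. The projections are bounded and commute with $\delta$ and $f$, so
$\delta s'$, $fs'$, $\delta s''$ and $fs''$ are square-integrable.

By (ii), $|s''|\le2Cr\,|fs''|$ for small $r$, so $s''/r\in L^2$. Choose cut-offs
$\chi_j$ that vanish near the puncture, equal $1$ for $r\ge1/j$, and satisfy
$|d\chi_j|=O(1/r)$ uniformly in $j$. Then $\chi_js''\to s''$ in the graph norm, by
dominated convergence.

On $V'$, both $f$ and $f^{-1}$ are bounded. So in the frame of (i), $s'$ is a
vector-valued function with $s'$ and $\partial_{\bxi}s'$ in $L^2$ of the
punctured disc. A point has zero capacity: smooth functions compactly supported
in the punctured disc are dense in the Sobolev space $H^1_0$ of the disc. Testing
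against them shows that $\partial_{\bxi}s'\in L^2$ as a distribution on the whole
disc, so $s'\in H^1_{\rm loc}$ by ellipticity. By the same density, $s'$ is
locally an $H^1$-limit of smooth functions vanishing near the puncture. As $f$ is
bounded on $V'$, it is also their limit in the graph norm. Hence $s\in W$.
\end{proof}

\subsection{Anti-self-duality and decay of the curvature}

We give $T\times\C$ the Euclidean metric $|dz|^2+|dw|^2$ and the complex
orientation. The anti-self-dual 2-forms are then spanned by
\[
\omega=dz\wedge d\bar z-dw\wedge d\bar w,\qquad dz\wedge d\bar w,\qquad
dw\wedge d\bar z .
\]

\begin{thm}[Jardim]\label{main}
For every admissible singular Higgs pair, the connection $A$ on the rank $n$
bundle $E\to T\times\C$ is anti-self-dual, and $|F_A|=O(|w|^{-2})$ uniformly in
$z$.
\end{thm}

\begin{proof}
Regard $L$ as a bounded operator on $H$, and put $G=LL^*$. For $\psi\in H$ and
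$v\in W\oplus W$,
\[
\langle DG\psi,Dv\rangle=\langle(1-P)L^*\psi,Dv\rangle
=\langle\psi,LDv\rangle=\langle\psi,v\rangle .
\]
This identity determines $G\psi\in W\oplus W$, so $G$ is the Green's operator of
$D^*D$. By \eqref{weitz}, $G$ acts on the two summands of $H$ separately and by
the same operator. It therefore commutes with constant $2\times2$ matrices.

Differentiating $D$ with respect to $(z,w)$ gives $dD=-\Theta$, where
\[
\Theta=\begin{pmatrix}dz&d\bar w\\ dw&-d\bar z\end{pmatrix},\qquad
\Theta\wedge\Theta^*=
\begin{pmatrix}\omega&2\,dz\wedge d\bar w\\ 2\,dw\wedge d\bar z&-\omega\end{pmatrix}.
\]
From $P=1-DL$ and $PD=0$ we get $P\,dP=P\Theta L$. Taking adjoints,
$dP\,P=L^*\Theta^*P$. The curvature of $P\circ d$ is thus
\[
F_A=P\,dP\wedge dP\,P=P\,(\Theta\wedge\Theta^*)\,G\,P .
\]
The entries of $\Theta\wedge\Theta^*$ are anti-self-dual, so $F_A$ is too.

These entries also have constant norm, so $|F_A|$ is at most a constant times
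$\|G\|=\|L\|^2$. Apply \eqref{key} to the two components of $L\psi$, and use
\eqref{weitz} together with $\|DL\psi\|\le\|\psi\|$. For $|w|>c$ we obtain
\[
\|G\|\le\Bigl(\frac{4M+1}{|w|-c}\Bigr)^2 . \qedhere
\]
\end{proof}

\noindent{\bf Remark:} Since $|w|^{-4}$ is integrable at infinity on $T\times\C$,
the instanton $A$ has finite energy.

\section{Holomorphic version and structure group}\label{holo}

In \cite{J}, the reduction of the structure group to $SU(2)$ is deduced from an
extension of $E$ to $T\times\mathbb{P}^1$. It can also be read off from the
isomorphism $\rho$. The hypothesis below holds for the pairs of \cite{J}, whose
poles are $\xi_0$ and $-\xi_0$.

\begin{prop}
If $\sum_p m_p\,p=0$ in $\dual$, then $A$ is an $SU(n)$ connection.
\end{prop}

\begin{proof}
The form $\operatorname{tr}F_A$ is closed and anti-self-dual, so its coefficients
are harmonic functions. They tend to zero at infinity and hence vanish. Thus
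$\det E$ is flat, and it suffices to find a non-zero parallel section of it over
one torus $T\times\{w\}$. Take $w$ as in the proof of Proposition \ref{rank}.

Let $Q$ and $\eta_v$ be defined with $z=0$. Lift the points of $Z$ to $\C$, so
that $\xi$ is a function near each of them. Multiplication by $e^{z\bxi}$
conjugates $\delta$ at $0$ to $\delta$ at $z$. So the proof of Proposition
\ref{rank} gives isomorphisms
\[
J_z:Q\to E_{(z,w)},\qquad J_z[v]=P(e^{z\bxi}\eta_v),
\]
and shows that $L(e^{z\bxi}\eta_v)$ has the form $(s,0)$. Since
$e^{z\bxi}\eta_v$ is holomorphic in $z$, the formula $P\,dP=P\Theta L$ gives
$\nabla_{\bar z}J_z[v]=P\,\Theta(\partial_{\bar z})(s,0)=0$.

For $\lambda\in\Lambda^*$ we have $J_{z+\lambda}=u_\lambda J_z\circ e^{\bar\lambda\xi}$.
Multiplication by $e^{\bar\lambda\xi}$ on $Q$ has determinant
$e^{\bar\lambda\sigma}$, where $\sigma$ is the sum of the lifted zeros of
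$\det f$, with multiplicity. By Abel's theorem $\sigma\in\Lambda$, so
$e^{\bar\lambda\sigma-\lambda\bar\sigma}=1$. Hence $e^{-z\bar\sigma}\det J_z$
descends to a nowhere vanishing holomorphic section of $\det E$ over
$T\times\{w\}$. The logarithm of its norm is harmonic, hence constant, so the
section is parallel.
\end{proof}

\section{Conclusion}

The proof separates the roles of the hypotheses. The existence of $(E,A)$, its
anti-self-duality and the decay of the operator norm of $F_A$ use only Hitchin's
equations, admissibility and the bound $|\phi|\le M/r$. They therefore hold for
arbitrary residues and parabolic weights. Conditions (a) and (b) serve only to
determine the rank and the determinant, and the values of the weights $\beta_j$
never appear. We have not reproved the further results of \cite{J} on the
extension of $E$ to $T\times\mathbb{P}^1$ and on its Chern character; for these
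and their generalisations see \cite{J,BJ,M}.

\begin{thebibliography}{99}

\bibitem{ADHM} M. Atiyah, V. Drinfeld, N. Hitchin, Yu. Manin,
Construction of instantons, \emph{Phys. Lett. A} 65 (1978), 185--187.

\bibitem{B} O. Biquard, Fibr\'es de Higgs et connexions int\'egrables: le cas
logarithmique (diviseur lisse), \emph{Ann. Sci. \'Ecole Norm. Sup.} 30 (1997),
41--96.

\bibitem{BJ} O. Biquard, M. Jardim, Asymptotic behaviour and the moduli space of
doubly-periodic instantons, \emph{J. Eur. Math. Soc.} 3 (2001), 335--375;
arXiv:math/0005154.

\bibitem{BvB} P. Braam, P. van Baal, Nahm's transformation for instantons,
\emph{Comm. Math. Phys.} 122 (1989), 267--280.

\bibitem{CK} S. Cherkis, A. Kapustin, Nahm transform for periodic monopoles and
$\mathcal{N}=2$ super Yang--Mills theory, \emph{Comm. Math. Phys.} 218 (2001),
333--371; arXiv:hep-th/0006050.

\bibitem{DK} S. Donaldson, P. Kronheimer, \emph{The geometry of four-manifolds},
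Oxford University Press, 1990.

\bibitem{H} N. Hitchin, The self-duality equations on a Riemann surface,
\emph{Proc. London Math. Soc.} 55 (1987), 59--126.

\bibitem{J} M. Jardim, Construction of doubly-periodic instantons,
\emph{Comm. Math. Phys.} 216 (2001), 1--15. Numbering as in the arXiv version.

\bibitem{Js} M. Jardim, A survey on Nahm transform, \emph{J. Geom. Phys.} 52
(2004), 313--327; arXiv:math/0309305.

\bibitem{LS} E. Lieb, R. Seiringer, \emph{The stability of matter in quantum
mechanics}, Cambridge University Press, 2010.

\bibitem{M} T. Mochizuki, Asymptotic behaviour and the Nahm transform of doubly
periodic instantons with square integrable curvature, \emph{Geom. Topol.} 18
(2014), 2823--2949; arXiv:1303.2394.

\bibitem{N} W. Nahm, The construction of all self-dual multimonopoles by the ADHM
method, in \emph{Monopoles in quantum field theory}, World Scientific, 1982,
87--94.

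\bibitem{S} C. Simpson, Harmonic bundles on noncompact curves,
\emph{J. Amer. Math. Soc.} 3 (1990), 713--770.

\bibitem{Sz} Sz. Szab\'o, Nahm transform for integrable connections on the
Riemann sphere, \emph{M\'em. Soc. Math. Fr.} 110 (2007); arXiv:math/0511471.

\end{thebibliography}

\end{document}
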